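# A Fourier-series proof of the Kolb–Krejčiřík theorems on diffusion with jumps from the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-d^2/dx^2$ on an interval, with the condition that the values at both endpoints equal the value at a fixed interior point. Kolb and Krejčiřík determined the multiplicities of the eigenvalues of $H$, the basis properties of its eigenfunctions, and a metric operator. We derive all three results from one observation: $L^2$ has an orthogonal trigonometric basis each member of which is an eigenfunction of $H$ or of $H^*$. No resolvent, characteristic determinant or abstract completeness theorem is needed. In the rational case the method also gives an explicit Riesz basis of root vectors, answering a question of theirs.

## 1. Results and earlier work

Fix $a\in(-1,1)$ and put $I=(-\frac\pi2,\frac\pi2)$ and $b=\frac\pi2a$. In $L^2(I)$, with the inner product antilinear in its first argument, consider the densely defined operator
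$$
Hv=-v'',\qquad D(H)=\{v\in W^{2,2}(I):\ v(-\tfrac\pi2)=v(b)=v(\tfrac\pi2)\}.
$$
Its *root space* at $\lambda$ is $\mathcal R_\lambda=\bigcup_n\ker(H-\lambda)^n$, and $\dim\mathcal R_\lambda$ is the algebraic multiplicity. A family is *complete* if its span is dense. It is *minimal complete* if, in addition, removing any member destroys completeness.

The intervals $I_0=I$, $I_-=(-\frac\pi2,b)$ and $I_+=(b,\frac\pi2)$ have midpoints $m_0=0$ and $m_\pm=\frac\pi4(a\pm1)$. For $j\in\{0,-,+\}$ put
$$
K_j=\{2\pi n/|I_j|:\ n=1,2,\dots\}.
$$
Thus $K_0=\{2n\}$ and $K_\pm=\{4n/(1\mp a)\}$. Since $|I_0|=|I_-|+|I_+|$, a number in two of these sets lies in all three. We call such a number *resonant*. Resonant numbers exist if and only if $a\in\mathbb Q$.

Let $P_j$ be the orthogonal projection onto the functions that are supported in $I_j$ and odd about $m_j$:
$$
(P_jf)(x)=\tfrac12\,\mathbf 1_{I_j}(x)\,\big(f(x)-f(2m_j-x)\big).
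$$
Let $w$ equal $(a-1)(x+\frac\pi2)$ on $I_-$ and $(a+1)(x-\frac\pi2)$ on $I_+$. This function is continuous, negative in $I$, and zero at $\pm\frac\pi2$. Put
$$
Q=P_-+P_+,\qquad \Theta=w\,(w,\cdot)+P_0+Q .
$$

**Theorem 1** (Kolb–Krejčiřík [3]).

**(A)** *The eigenvalues of $H$ are $0$ and the numbers $k^2$ with $k\in K_0\cup K_-\cup K_+$. If $k$ is resonant, $k^2$ has geometric multiplicity two and algebraic multiplicity three. All other eigenvalues are algebraically simple. In particular, all eigenvalues are algebraically simple if and only if $a\notin\mathbb Q$.*

**(B)** *The root vectors are complete for every $a$. If $a\notin\mathbb Q$, the eigenfunctions form a minimal complete set, but not a Schauder (conditional) basis in any order or normalisation. If $a\in\mathbb Q$, the eigenfunctions are not complete.*

**(C)** *Let $a\notin\mathbb Q$. Then $\Theta$ is bounded, positive and injective, and its inverse is unbounded. It maps $D(H)$ into $D(H^*)$, and $H^*\Theta=\Theta H$ on $D(H)$.*

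These are the three main theorems of [3], together with Proposition 4 and Theorem 4 there.

**Earlier work.** The operator generates the Brownian motion on the figure eight of Grigorescu and Kang [1]. Leung, Li and Rakesh [5] proved that the eigenvalues are real for arbitrary jump distributions.

The proof in [3] determines $H^*$, solves both eigenvalue problems in eight cases each, and computes the pairings case by case. For completeness it derives a Krein-type resolvent formula, estimates Hilbert–Schmidt norms along complex rays, and applies a completeness theorem of Dunford and Schwartz.

Yan and Shi [8] reproved (A). They first show, in greater generality, that algebraic multiplicities equal the orders of the zeros of a characteristic determinant. They do not treat (B) or (C), and I know of no later proof of those parts. Completeness in higher dimensions, for jump distributions with $L^2$ densities, is proved in [4].

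**What is new.** The new ingredient is the orthogonal basis of Lemma 2, in which $H$ is triangular. Completeness and all multiplicities then follow from one short argument, whose only case distinction is whether $k$ is resonant. We never determine $D(H^*)$. The proof of Theorem 1 uses Fourier series, integration by parts, and two textbook facts:

- $\inf_{n\ge1}\operatorname{dist}(n\theta,\mathbb Z)=0$ for every real $\theta$;
- the rank-one coordinate projections of a Schauder basis are uniformly bounded.

One more paragraph gives the following answer to the first open problem of [3, §8]. It also contains the minimality of the root system for rational $a$ stated in [3, Theorem 5].

**Theorem 2.** *If $a\in\mathbb Q$, the family $\mathcal B$ of root vectors defined in §3 is a Riesz basis of $L^2(I)$.*

Shkalikov [7] developed a general theory of Riesz bases for regular Stieltjes boundary conditions, from which the existence of such a basis may well be deducible. For Theorem 2, I claim only the explicit basis and the elementary proof.

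**Borrowed ideas.** The functions in Lemma 1, the projections $P_j$, the formula for $\Theta$, and the small-denominator argument against the basis property come from [3]. Everything needed about them is proved below. Splitting into even and odd parts is a known device for two-point nonlocal problems [6], and root functions of the form $x\sin kx$ are familiar from Ionkin's problem [2].

## 2. An orthogonal basis

Define
$$
s_{j,k}(x)=\mathbf 1_{I_j}(x)\sin k(x-m_j)\quad(k\in K_j),\qquad
c_k(x)=\cos k(x-m_-)\quad(k\in K_0\cup\{0\}).
$$
By Fourier's theorem on $I_j$, the $s_{j,k}$ form an orthogonal basis of $\operatorname{ran}P_j$, with $\|s_{j,k}\|^2=|I_j|/2$. The first lemma says that they and $w$ are eigenfunctions of $H^*$.

**Lemma 1.** *For all $v\in D(H)$,*
$$
(s_{j,k},Hv)=k^2(s_{j,k},v),\qquad (w,Hv)=0. \tag{1}
$$

*Proof.* Write $s=s_{j,k}$ and integrate by parts twice on $I_j$. The boundary term $[s'v-sv']$ vanishes, because $s$ is zero at both ends of $I_j$, while each of $s'$ and $v$ takes equal values there. Next, $(w,Hv)=\int_Iw'v'=0$, because $w'$ is constant on $I_\pm$ and $\int_{I_\pm}v'=0$. ∎

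**Lemma 2.** *The $c_k$ form an orthogonal basis of $\ker Q$. Hence the $c_k$ and the $s_{\pm,k}$ together form an orthogonal basis of $L^2(I)$. Moreover, $c_k\in D(H)$ and $Hc_k=k^2c_k$. For $v\in D(H)\cap\ker Q$,*
$$
Hv\in\ker Q,\qquad (c_k,Hv)=k^2(c_k,v). \tag{2}
$$

*Proof.* The equation $Qf=0$ says that $f(x)=f(2m_\pm-x)$ on $I_\pm$. Extend $f$ with period $\pi$. Since
$$
2m_+-2m_-=\pi,
$$
the two reflections are one and the same reflection of the circle $\mathbb R/\pi\mathbb Z$. So $\ker Q$ consists of the $\pi$-periodic functions that are even about $m_-$, and the $c_k$ are the Fourier cosine basis of this space. The $s_{\pm,k}$ are a basis of its orthogonal complement $\operatorname{ran}Q$.

Each $c_k$ is even on both $I_-$ and $I_+$, so it satisfies the boundary conditions, and $Hc_k=k^2c_k$.

If $v\in D(H)$ is even on both intervals, so is $v''$, and $v'(-\frac\pi2)=-v'(b)=v'(\frac\pi2)$. Thus $v$ and $c_k$ both satisfy periodic boundary conditions on $I$. Integration by parts gives (2). ∎

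## 3. The root vectors

We turn each $s_{\pm,k}$ into a root vector of $H$ by adding an element of $\ker Q$. For $k\in K_\pm$, write $t=x-m_\pm$, so that $x-m_\mp=t\pm\frac\pi2$. Note that $\sin(k\pi/2)=0$ exactly when $k$ is resonant. Define, on all of $I$,
$$
u_{\pm,k}(x)=
\begin{cases}
\sin kt\mp\cot(k\pi/2)\cos kt, & k\text{ not resonant},\\[2pt]
\sin kt\pm\frac2\pi\,t\sin kt, & k\text{ resonant}.
\end{cases} \tag{3}
$$

**Lemma 3.** *We have $u_{\pm,k}\in D(H)$ and $Qu_{\pm,k}=s_{\pm,k}$. The function $(H-k^2)u_{\pm,k}$ is zero if $k$ is not resonant, and is a nonzero multiple of $c_k$ if $k$ is resonant.*

*Proof.* The second term in each line of (3) is even in $t$, so $P_\pm u_{\pm,k}=s_{\pm,k}$. The two lines of (3) can also be written as
$$
\mp\frac{\cos k(x-m_\mp)}{\sin(k\pi/2)}
\qquad\text{and}\qquad
\pm\tfrac2\pi(-1)^{k/2}(x-m_\mp)\sin k(x-m_\mp).
$$
Both are even about $m_\mp$, so $P_\mp u_{\pm,k}=0$. On each of $I_-$ and $I_+$, the odd part of $u_{\pm,k}$ therefore vanishes at the endpoints. This is exactly the boundary condition.

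The last assertion is clear for nonresonant $k$. For resonant $k$, differentiation gives $(H-k^2)u_{\pm,k}=\mp\frac{4k}\pi\cos kt$, and $\cos kt$ equals $c_k$ up to sign. ∎

Let $\mathcal B$ be the family of all $c_k$ and all $u_{\pm,k}$.

**Proposition 4.** *The family $\mathcal B$ is complete. For each $\lambda\in\mathbb C$, its members with $k^2=\lambda$ form a basis of $\mathcal R_\lambda$.*

*Proof.* Let $f\perp\mathcal B$. Then $f\perp\ker Q$ by Lemma 2, so $f=Qf$. Hence
$$
(s_{\pm,k},f)=(Qu_{\pm,k},f)=(u_{\pm,k},f)=0 .
$$
So $f$ is orthogonal to the whole basis of Lemma 2, and $f=0$.

The members with $k^2=\lambda$ lie in $\mathcal R_\lambda$ by Lemmas 2 and 3. Applying $Q$ to a linear relation among them shows that they are independent.

Conversely, let $v\in\mathcal R_\lambda$. Iterating (1) gives $(k^2-\lambda)^n(s_{\pm,k},v)=0$ for large $n$. So $Qv$ is a combination of those $s_{\pm,k}$ with $k^2=\lambda$. After subtracting the same combination of the $u_{\pm,k}$ from $v$, we may assume that $Qv=0$. Iterating (2) now gives $(k^2-\lambda)^n(c_k,v)=0$ for large $n$. So $v$ is a multiple of the $c_k$ with $k^2=\lambda$, or is zero if there is none. ∎

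## 4. Proof of Theorem 1

**Part (A).** Proposition 4 gives the list of eigenvalues. If $k$ is zero or nonresonant, it labels exactly one member of $\mathcal B$. If $k$ is resonant, it labels the three members $c_k,u_{-,k},u_{+,k}$. By Lemma 3, $H-k^2$ has rank one on their span, so its kernel has dimension two.

**Part (B).** The root vectors are complete by Proposition 4.

Let $a\in\mathbb Q$ and take a resonant $k$. The eigenspace at $k^2$ is spanned by $c_k$ and one other function $v$. Choose $g\ne0$ in $\operatorname{span}\{s_{-,k},s_{+,k}\}$ with $g\perp v$. Then $g\perp c_k$ by Lemma 2, and $g$ is orthogonal to every other eigenspace by (1). So the eigenfunctions are not complete.

Now let $a\notin\mathbb Q$. Then $\mathcal B$ consists of one eigenfunction for each eigenvalue. For $k=2n\in K_0$, the addition formula gives
$$
P_0c_k=\delta_k\,s_{0,k},\qquad\text{where}\quad \delta_k=\sin km_-=\sin\big(\pi n\tfrac{a-1}2\big). \tag{4}
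$$
Since $a$ is irrational,
$$
\delta_k\neq0\ \text{ for all }k\in K_0,\qquad \inf_{k\in K_0}|\delta_k|=0. \tag{5}
$$
Pair $u_{\pm,k}$ with $s_{\pm,k}$, pair $c_0=1$ with $w$, and pair $c_k$ with $s_{0,k}$ for $k\in K_0$. The pairings
$$
(s_{\pm,k},u_{\pm,k})=\|s_{\pm,k}\|^2,\qquad (w,c_0)=\int_Iw,\qquad (s_{0,k},c_k)=\tfrac\pi2\delta_k
$$
are nonzero. By (1), the partner of each member of $\mathcal B$ is orthogonal to all the other members, since their eigenvalues are different. Hence $\mathcal B$ is minimal complete.

If $\mathcal B$ were a Schauder basis, in any order or normalisation, its coordinate projection onto $c_k$, for $k\in K_0$, would be
$$
f\mapsto \frac{(s_{0,k},f)}{(s_{0,k},c_k)}\,c_k .
$$
Since $\|s_{0,k}\|^2=\|c_k\|^2=\pi/2$, this projection has norm $1/|\delta_k|$. These norms are unbounded by (5), a contradiction.

**Part (C).** Clearly $\Theta$ is bounded, and
$$
(f,\Theta f)=|(w,f)|^2+\|P_0f\|^2+\|Qf\|^2\ge0 .
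$$
Suppose this vanishes. From $Qf=0$ and Lemma 2 we get $f=\sum\gamma_kc_k$. From $P_0f=0$, (4) and (5) we get $\gamma_k=0$ for $k\neq0$. Then $(w,f)=0$ gives $\gamma_0=0$. So $\Theta$ is positive and injective.

For $k\in K_0$ we have $Qc_k=0$, and $(w,c_k)=0$ by (1). Therefore $\|\Theta c_k\|=\|P_0c_k\|=|\delta_k|\,\|c_k\|$. By (5), $\Theta^{-1}$ is unbounded.

Finally, $\Theta=\sum_\phi\phi\,(\phi,\cdot)$ in the strong sense, where $\phi$ runs over $w$ and all $s_{j,k}/\|s_{j,k}\|$. By (1), $(\phi,Hv)=\lambda_\phi(\phi,v)$ with $\lambda_\phi$ real. So for $u,v\in D(H)$,
$$
(Hv,\Theta u)=\sum_\phi\lambda_\phi\,(v,\phi)(\phi,u)=(v,\Theta Hu).
$$
By the definition of the adjoint, $\Theta u\in D(H^*)$ and $H^*\Theta u=\Theta Hu$. ∎

## 5. Proof of Theorem 2

Let $a\in\mathbb Q$, and choose a positive integer $N$ with $K_\pm\subset N^{-1}\mathbb Z$. The cotangents in (3) then take only finitely many values. So, for each sign,
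$$
u_{\pm,k}(x)=(A_k+B_kx)e^{ikx}+(A_k'+B_k'x)e^{-ikx}
$$
with coefficients bounded in $k$. The functions $e^{i\kappa x}$, $\kappa\in N^{-1}\mathbb Z$, are orthogonal and have equal norms on $(-N\pi,N\pi)\supset I$. Multiplication by $x$ is bounded on $L^2(I)$. Hence, for finite sums,
$$
\Big\|\sum_k\gamma_ku_{\pm,k}\Big\|^2\le C\sum_k|\gamma_k|^2 .
$$
The map $c_k\mapsto c_k$, $s_{\pm,k}\mapsto u_{\pm,k}$ therefore extends to a bounded operator $1+X$ on $L^2(I)$. Here $X$ vanishes on $\ker Q$, and its range lies in $\ker Q$ by Lemma 3. So $X^2=0$, and $1+X$ has the bounded inverse $1-X$.

Thus $\mathcal B$ is the image under an isomorphism of an orthogonal basis whose norms take finitely many values. It is therefore a Riesz basis. ∎

## 6. Two remarks

Neither remark is used above.

**The spectrum consists of eigenvalues.** Suppose $\lambda$ is not an eigenvalue. The map $v\mapsto\big(v(b)-v(-\frac\pi2),\,v(\frac\pi2)-v(b)\big)$ is then injective on the two-dimensional solution space of $-v''=\lambda v$, hence onto $\mathbb C^2$. So the variation-of-constants solution of $-v''-\lambda v=f$ can be corrected uniquely to lie in $D(H)$. This exhibits $(H-\lambda)^{-1}$ as a Volterra operator plus a bounded operator of rank at most two. In particular, $H$ is closed and has compact resolvent.

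**The domain in (C) cannot be enlarged.** As in the proof in [3], the relation $H^*\Theta=\Theta H$ is an identity on $D(H)$. The natural domain of $H^*\Theta$ is strictly larger for every irrational $a$, as we now show.

For $k\in K_0$, Lemma 2 and (4) give $Qs_{0,k}=s_{0,k}-\delta_kc_k$. So $g_k=2c_k-\delta_ks_{0,k}$ satisfies $(P_0+Q)g_k=\delta_k^2c_k$. By Dirichlet's approximation theorem, $|\delta_k|\le2\pi/k$ on an infinite set $M\subset K_0$. Put
$$
f=\gamma g_2+\sum_{k\in M}g_k/k .
$$
Then $h=(P_0+Q)f$ is a periodic $W^{2,2}$ function. Since $\delta_2^2\,c_2(\frac\pi2)\ne0$, we can choose $\gamma$ so that $h(\pm\frac\pi2)=0$. Integration by parts as in Lemma 1 gives $h\in D(H^*)$, and so $\Theta f=w(w,f)+h\in D(H^*)$. But $\|g_k\|^2\ge\pi/2$, so $f$ is not a periodic $W^{1,2}$ function, and $f\notin D(H)$.
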